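\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}

\title[Secondary stability of spin mapping class groups]{Integral secondary homological stability of spin mapping class groups and quadratic symplectic groups}
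\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{55R40, 57S05, 20J06}
\keywords{Secondary homological stability, spin mapping class groups, symplectic groups, stability Hopf algebras}

\begin{document}

\begin{abstract}
We prove that spin mapping class groups and quadratic symplectic groups satisfy secondary homological stability with integer coefficients, in a range of slope $3/4$. The secondary stabilization map raises the genus by $12$ and the homological degree by $8$, and we show that this period is optimal. After inverting $2$ the period drops to $(3,2)$. We also find six infinite families of non-zero relative homology groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition of the groups}

Write $\Gamma_g=\Gamma_{g,1}$ for the mapping class group of the genus $g$ surface $\Sigma_{g,1}$ with one boundary component. It acts, through $Sp_{2g}(\Z)$, on the set $Q(g)$ of functions $q\colon H_1(\Sigma_{g,1};\Z)\to\Z/2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. The orbits are the level sets of the Arf invariant. The stabilizers in $\Gamma_g$ and in $Sp_{2g}(\Z)$ of a $q$ with Arf invariant $\delta$ are the \emph{spin mapping class group} $\Gamma^{1/2}_{g,1}[\delta]$ and the \emph{quadratic symplectic group} $Sp^\delta_{2g}(\Z)$.

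Fix $\epsilon\in\Z/2$. Adding a torus of Arf invariant $\epsilon$ gives stabilization maps, whose relative homology we denote by
\begin{align*}
H^\Gamma_d(g,\delta)&=H_d\big(B\Gamma^{1/2}_{g,1}[\delta],\,B\Gamma^{1/2}_{g-1,1}[\delta-\epsilon];\Z\big),\\
H^{Sp}_d(g,\delta)&=H_d\big(BSp^{\delta}_{2g}(\Z),\,BSp^{\delta-\epsilon}_{2g-2}(\Z);\Z\big).
\end{align*}
A classifying space is understood to be empty if there is no $q$ of the given genus and Arf invariant.

\subsection{Statement of results}

Building on stability theorems of Harer \cite{Harer} and Randal-Williams \cite{rspin}, Sierra \cite[Theorems A and B]{S} proved that these groups vanish for $2d\le g-2$, and that they vanish for $3d\le 2g-4$ once $2$ is inverted. He also constructed a secondary stabilization map $\theta$ of bidegree $(g,d)=(4,2)$ on relative $\F_2$-homology, surjective for $3d\le 2g-5$ and bijective for $3d\le 2g-8$. All these ranges have slope at most $2/3$. On the other hand $H^\Gamma_{2k}(3k,\delta)\otimes\mathbb{Q}\neq0$ for all $k\ge1$ \cite[Lemma 6.2]{S}. Our first result is a secondary stability theorem, over $\Z$, whose range goes past this line.

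\begin{thma}
Let $\delta,\epsilon\in\Z/2$.
\begin{enumerate}[(i)]
\item There are maps
\[\varphi\colon H^\Gamma_{d-8}(g-12,\delta)\longrightarrow H^\Gamma_d(g,\delta)\]
which are surjective for $4d\le 3g-10$ and bijective for $4d\le 3g-14$.
\item There are maps
\[\psi\colon H^\Gamma_{d-2}(g-3,\delta-\epsilon)\otimes\Z[\tfrac12]\longrightarrow H^\Gamma_d(g,\delta)\otimes\Z[\tfrac12]\]
which are surjective for $4d\le 3g-5$ and bijective for $4d\le 3g-9$.
\end{enumerate}
\end{thma}

\begin{thmb}
The same statements hold with $H^{Sp}$ in place of $H^\Gamma$.
\end{thmb}

The proof also shows that $H^\Gamma_d(g,\delta)$ and $H^{Sp}_d(g,\delta)$ vanish for $3d\le2g-5$. So $\theta$ acts nilpotently, and the second alternative of \cite[Corollary 3.5]{S} holds. In contrast, $\varphi$ acts on non-zero groups, and its period cannot be shortened.

\begin{thmc}
Let $\epsilon=0$.
\begin{enumerate}[(i)]
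\item The groups $H^\Gamma_d(g,0)$ and $H^{Sp}_d(g,0)$ are non-zero whenever
\[(g,d)\in(12k,8k)+\{(2,1),(3,2),(4,2),(5,3),(7,4),(12,8)\},\qquad k\ge0.\]
\item Let $\R^0$ be the $E_2$-algebra of chains on the groups of Arf invariant $0$ in either family, and let $\R^0/\sigma_0$ be the cofibre of stabilization. Suppose that an $\R^0$-module endomorphism of $\R^0/\sigma_0$ has bidegree $(m,n)$ with $m>0$, and that the homology of its cofibre vanishes below a line of slope greater than $2/3$. Then $(m,n)$ is a multiple of $(12,8)$.
\end{enumerate}
\end{thmc}

The closest earlier result is the theorem of Galatius, Kupers and Randal-Williams \cite{E2} for the groups $\Gamma_g$, which has period $(3,2)$ and slope $3/4$. As they do, we construct the secondary maps on a small cellular model. We analyse it with the stability Hopf algebras of Randal-Williams \cite{RW}. Over $\F_p$ his general theory provides some sequence of higher stabilization maps, but does not say how many there are or what their periods are. Periodicity of bidegree $(12,8)$, detected by the subalgebra $A(1)$ of the Steenrod algebra, was found for $GL_n(\F_2)$ by Wang \cite{Wang}, and Theorem C uses the same kind of detection.

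We do not show that the slope $3/4$ is optimal. The natural question is whether it can be replaced by $1$, and we leave this open. Our argument stops at $3/4$ because we bound the stability Hopf algebra from above only in genus at most $3$.

\subsection{Overview of stability Hopf algebras}\label{overview}

We work with $\mathbb{N}$-graded chain complexes over a ring $\kk$. They are concentrated in non-negative degrees and have finitely generated homology groups $H_{g,d}$. We write $S^{g,d}$ for $\kk$ placed in grading $g$ and degree $d$. Tensor products are derived. Algebras are unital and equal to $\kk$ in grading $0$. For an object $M$ put
\[h(M)=\inf\{4d-3g: H_{g,d}(M)\ne0\},\qquad h'(M)=\inf\{3d-2g: H_{g,d}(M)\ne0\}.\]
For $\kk$ a field we use the following facts from \cite{Ek} and \cite[Sections 2 and 8]{RW}.

\begin{enumerate}[(a)]
\item A right $\X$-module $M$ has a cell structure whose cells correspond to a basis of $H_{*,*}(M\otimes_\X\kk)$. So $M\otimes_\X M'$ is filtered by the corresponding shifts of $M'$. In particular $h(M\otimes_\X M')\ge h(M\otimes_\X\kk)+h(M')$, and likewise for $h'$.
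\item A relative tensor product along $E_2$-maps is an $E_1$-algebra. The functor $\Ba(\X)=\kk\otimes_\X\kk$ preserves such tensor products. It turns an $E_2$-cell of bidegree $(g,d)$ into an $E_1$-cell of bidegree $(g,d+1)$.
\item Call an $E_2$-algebra $\X$ \emph{standard} if $H_{g,d}(\Ba\X)=0$ for $d<g$. Then $\Delta_\X=\bigoplus_gH_{g,g}(\Ba\X)$ is a connected graded Hopf algebra, the \emph{stability Hopf algebra}, and there is a natural $E_2$-map $\X\to\Cobar(\Delta_\X)$. For any connected graded Hopf algebra $D$ of finite type, $\Cobar(D)$ is an $E_2$-algebra with bar construction $D$, and
\[H_{g,d}(\Cobar D)=\Ext^{g-d,g}_{D^*}(\kk,\kk).\]
\end{enumerate}

We say that $F$ is \emph{steeply built from} $M$ if it is filtered by shifts $S^{g,d}\otimes M$ with $g\ge1$ and $4d\ge3g$. Such shifts have $3d-2g\ge1$. If the fibre $F$ of a map $M\to M'$ is steeply built from $M$, then induction on the grading gives
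\begin{equation}\label{steep}
h(M)\ge h(M'),\qquad h'(M)\ge h'(M'),\qquad h'(F)\ge h'(M')+1.
\end{equation}

\subsection{Organization of the paper}

Section \ref{generic} states a secondary stability criterion for $E_2$-algebras, and Section \ref{proofs} proves it. Section \ref{mcg} verifies the criterion for spin mapping class groups. Section \ref{symplectic} deduces Theorem B and proves Theorem C. The calculations in genus $2$ and $3$ are in the Appendix.

\section{A generic secondary stability result}\label{generic}

Let $Q^1(\sigma)$ be the generator in bidegree $(2,1)$ of the integral homology of the free $E_2$-algebra on a class $\sigma$ of bidegree $(1,0)$. Our model is the following $E_2$-algebra over $\Z$:
\[\bS=\mathbf{E_2}\big(S^{1,0}\sigma\oplus S^{1,1}u\oplus S^{1,1}v\big)\cup^{E_2}_{2Q^1(\sigma)-\sigma v}D^{2,2}\cup^{E_2}_{\sigma\cdot(Q^1(\sigma)+\sigma u)}D^{3,2}.\]
The last cell gives a class $\lambda\in H_{3,2}(\bS/\sigma)$ with boundary $\partial\lambda=Q^1(\sigma)+\sigma u$. By (b), $\bS\otimes\F_p$ is standard for each prime $p$.

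\begin{theorem}\label{thm:generic}
Let $\bS\to\X$ be a map of $E_2$-algebras over $\Z$. Suppose that for each prime $p$, after tensoring with $\F_p$, the algebra $\X$ is standard and the following hold, where $\cA=\Delta_\X^*$.
\begin{enumerate}[(i)]
\item The map $\Delta_\bS\to\Delta_\X$ is injective in gradings $\le3$.
\item The dimensions of $\cA_1,\cA_2,\cA_3$ are at most $2,3,6$ if $p=2$, and at most $2,2,4$ if $p$ is odd.
\item There are primitive elements $x\in\cA_1$ and $y\in\cA_3$ which vanish on $\Delta_\bS$. In the subalgebra $C$ that they generate, $y^2\neq0$ and no power of $x$ lies in the two-sided ideal generated by $y$.
\end{enumerate}
Then there is a module map $\varphi\colon S^{12,8}\otimes\X/\sigma\to\X/\sigma$ whose cofibre has $h\ge-9$. After inverting $2$ there is a module map $\psi\colon S^{3,2}\otimes\X/\sigma\to\X/\sigma$ whose cofibre has $h\ge-4$. Moreover $h'(\X/\sigma)\ge-4$.
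\end{theorem}

In the application $\bS$ sees only one Arf invariant in each genus, and $C$ accounts for the other.

\section{Proving Theorem \ref{thm:generic}}\label{proofs}

We start with two lemmas over a field $\kk$.

\begin{lemma}\label{lem:kernel}
Let $\X$ be standard, let $\pi\colon\Delta_\X\to D$ be a surjection of Hopf algebras, and put $\N=\Cobar(D)$.
\begin{enumerate}[(i)]
\item $H_{*,*}(\N\otimes_\X\kk)$ injects into $H_{*,*}(\Ba\X)$. As bigraded vector spaces, $H_{*,*}(\Ba\X)\cong D\otimes H_{*,*}(\N\otimes_\X\kk)$.
\item If $\pi$ is bijective in gradings $\le3$, then for each left $\X$-module $M$ the fibre of $M\to\N\otimes_\X M$ is steeply built from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bar--cobar duality for $\N$-modules gives $\N\otimes_\X\kk\simeq\Cobar(\kk,D,\Ba\X)$. The connected Hopf algebra $H_{*,*}(\Ba\X)$ surjects onto $D$, so it is a cofree $D$-comodule \cite[Section 4]{MM}. The cobar spectral sequence therefore collapses to $\kk\,\square_D\,H_{*,*}(\Ba\X)$, which proves (i).

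In case (ii) it follows that the right $\X$-module $\N$ is obtained from $\X$ by attaching $(g,d)$-cells with $d>g\ge1$ or $d=g\ge4$. In both cases $4(d-1)\ge3g$.
\end{proof}

The next lemma is a form of \cite[Theorem 15.9]{Ek}.

\begin{lemma}\label{lem:bar}
Let $\X\to\X'$ be an $E_2$-map with $\X$ standard, and let $s\le1$. If the cofibre $K$ of $\Ba\X\to\Ba\X'$ has homology only for $d\ge sg+1$, then $\X'\otimes_\X\kk$ and $\kk\otimes_\X\X'$ have homology only for $d\ge sg$.
\end{lemma}

\begin{proof}
By (b), the reduced bar construction of the $E_1$-algebra $\X'\otimes_\X\kk$ is $K\otimes_{\Ba\X}\kk$. The bar spectral sequence shows that its homology lies in $d\ge sg+1$. Now apply the cobar spectral sequence. The other case is symmetric.
\end{proof}

\subsection{The Hopf algebra of the model}\label{model}

Take $\kk=\F_p$. The class $\sigma$ suspends to $\xi\in(\Delta_\bS)_1$, and $Q^1(\sigma)$ suspends to $\pm\xi^2$. So by (b),
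\[\Delta_\bS=\F_p\langle\xi,\zeta\rangle/(2\xi^2),\]
where $\zeta$ has grading $3$ and comes from the last cell. We define a quotient $D_p$ of $\Delta_\bS$ which agrees with it in gradings $\le3$, and put $\N_p=\Cobar(D_p)$.

If $p$ is odd then $\zeta$ is primitive. Let $D_p$ be the exterior algebra on $\xi$ and $\zeta$. Then $H_{*,*}(\N_p/\sigma)=\F_p[\lambda]$, and we put $w=\lambda^4$.

If $p=2$ then $\sigma$, $Q^1(\sigma)$ and $u$ map to $h_0=[\xi]$, $h_1=[\xi^2]$ and $0$ in the homology of $\Cobar(\Delta_\bS)$. Hence $h_0h_1=0$. After adding $\xi^3$ to $\zeta$ if necessary, this forces the reduced coproduct of $\zeta$ to be $\xi^2\otimes\xi$. So we may take $D_2=\F_2[\xi,\zeta]/(\xi^4,\zeta^2)$, the dual of $A(1)$. By \cite[Section 3.1]{Ravenel},
\[H_{*,*}(\N_2)=\F_2[h_0,h_1,a,w]/(h_0h_1,\,h_1^3,\,h_1a,\,a^2-h_0^2w),\]
with $a$ in bidegree $(7,4)$ and $w$ in bidegree $(12,8)$. Thus $H_{*,*}(\N_2/\sigma)$ is a free $\F_2[w]$-module on generators of bidegrees
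\begin{equation}\label{six}
(0,0),\ (2,1),\ (3,2),\ (4,2),\ (5,3),\ (7,4).
\end{equation}

For every $p$, the homology of $\N_p/\sigma$ lies in the strip $-2\le3d-2g\le0$. The value $-2$ occurs only for $p=2$ and $g\equiv4,7\pmod{12}$. Let $F_p$ be the fibre of $\bS/\sigma\otimes\F_p\to\N_p/\sigma$. By Lemma \ref{lem:kernel} and \eqref{steep},
\begin{equation}\label{lines}
h'(\bS/\sigma\otimes\F_p)\ge-2,\qquad h'(F_p)\ge-1.
\end{equation}
By finite generation, $h'(\bS/\sigma)\ge-2$ over $\Z$ as well.

\subsection{Construction of the maps $\varphi$ and $\psi$}

\begin{proposition}\label{prop:selfmap}
The $\bS$-module $M=\bS/\sigma$ has an endomorphism $\varphi$ of bidegree $(12,8)$ whose cofibre has $h\ge-5$ modulo every prime. The module $M[\frac12]$ has an endomorphism $\psi$ of bidegree $(3,2)$ whose cofibre has $h\ge0$ modulo every odd prime.
\end{proposition}

\begin{proof}
Let $\mathbf{P}=\Z[\sigma,\lambda]$ with zero differential. There is an $E_2$-map $\bS\to\mathbf{P}$ which preserves $\sigma$ and $\lambda$. Modulo $p$, the algebra $\mathbf{P}$ is the cobar construction of the exterior algebra on $\xi,\zeta$. So the map factors through $\N_p$, and $w$ maps to $\lambda^4$. For $p=2$ this is the usual restriction from $A(1)$ to its exterior subalgebra $E(1)$.

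Restriction to the bottom cell defines
\[e\colon[S^{12,8}\otimes M,M]_\bS\longrightarrow H_{12,8}(\mathbf{P}/\sigma)=\Z\{\lambda^4\}.\]
We claim that $e$ is onto. Fix $p$. Multiplication by $w$ gives an $\bS$-module map $S^{12,8}\otimes M\to\N_p/\sigma$. The obstructions to lifting it to $M\otimes\F_p$ lie in $H_{12,7}(F_p)$ and $H_{13,8}(F_p)$, which vanish by \eqref{lines}. The obstructions to lifting further to $M$ lie in $H_{12,7}(M)$ and $H_{13,8}(M)$. The first group vanishes as $h'(M)\ge-2$. The second vanishes because, for each prime $\ell$, the group $H_{13,8}(M\otimes\F_\ell)$ injects into $H_{13,8}(\N_\ell/\sigma)=0$. So the image of $e$ is not divisible by any prime, which proves the claim.

Choose $\varphi$ with $e(\varphi)=\lambda^4$. We have $H_{12,8}(\N_p/\sigma)=\F_p\{w\}$ and $H_{13,9}(\N_p/\sigma)=0$, so the base change of $\varphi$ to $\N_p$ is multiplication by $w$. The cofibre of this map has homology in the bidegrees \eqref{six} if $p=2$, and homology $\F_p[\lambda]/(\lambda^4)$ otherwise. In both cases $h\ge-5$. Now use Lemma \ref{lem:kernel} and \eqref{steep}.

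The construction of $\psi$ is the same, using only odd primes and $\lambda$ in place of $w$. The obstructions lie in bidegrees $(3,1)$ and $(4,2)$. We have $H_{4,3}(\N_p/\sigma)=0$, and the cofibre after base change is $\F_p$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:generic}}

\begin{proof}
In Steps 1 to 3 we work over $\kk=\F_p$ and show that $\B=\X\otimes_\bS\kk$ has $h(\B)\ge-4$. Since $C\subset\cA$ is a Hopf subalgebra, there is an $E_2$-map $\X\to\N:=\Cobar(C^*)$.

\textbf{Step 1.} We show that $h(\N)\ge-4$. Equivalently, $\Ext^{s,t}_C(\kk,\kk)=0$ for $t-4s<-4$.

Let $C'$ be the associated graded of $C$ for the powers of the ideal $(y)$. By the spectral sequence of this filtration it suffices to treat $C'$. It is a cocommutative Hopf algebra generated by $x$ and $y$, and is bigraded by the number of each. By (iii) all powers of $x$ are non-zero in $C'$. So is $y^2$, because $(y)^3$ starts in grading $9$.

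These elements remain non-zero in $C''=C'/(xy+yx)$, by the bigrading. The coproduct of $x^iy^j$ contains $x^i\otimes y^j$, so $C''$ is a graded tensor product $\kk[x]\otimes\kk[y]/(y^n)$ with $3\le n\le\infty$. The $\Ext$ groups of $\kk[x]$ have $t-4s\ge-3$. Those of $\kk[y]/(y^n)$ lie in bidegrees $(s,t)=(2i,3ni)$ and $(2i+1,3ni+3)$, so they have $t-4s\ge-1$. This gives the bound for $C''$.

The Hopf kernel of $C'\to C''$ vanishes in gradings $1,2,3$. By the bar resolution its $\Ext$ groups have $t\ge4s$. The Cartan--Eilenberg spectral sequence now gives the bound for $C'$.

\textbf{Step 2.} As $x$ and $y$ vanish on $\Delta_\bS$, the $E_2$-map $\bS\to\N$ factors through $\kk$. Therefore
\[\N\otimes_\X\B\simeq\N\otimes_\bS\kk\simeq\N\otimes\Ba\bS,\]
and this object has $h\ge-4$. The unit of $\N$ gives a map $\Ba\bS\to\N\otimes_\X\B$. Extend it to a map of right modules over the $E_1$-algebra $\B$:
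\[\mu\colon\Ba\bS\otimes\B\longrightarrow\N\otimes_\X\B.\]
Applying $-\otimes_\B\kk$ gives $\bar\mu\colon\Ba\bS\to\N\otimes_\X\kk$. Its composite with the map to $\Ba\X$ is the map induced by $\bS\to\X$.

We claim that $\bar\mu$ is bijective on $H_{g,g}$ for $g\le3$. It is injective by (i). Let $P(t)$ be the Poincar\'e series of the diagonal homology of $\N\otimes_\X\kk$. By Lemma \ref{lem:kernel} we have $P_\cA=P_C\cdot P$. Modulo $t^4$, and coefficientwise, $P\ge P_{\Delta_\bS}$ by injectivity and $P_C\ge1+t+t^2+2t^3$ by (iii). But modulo $t^4$,
\begin{align*}
(1+t+t^2+2t^3)(1+t+t^2+2t^3)&=1+2t+3t^2+6t^3&&(p=2),\\
(1+t+t^2+2t^3)(1+t+t^3)&=1+2t+2t^2+4t^3&&(p\text{ odd}),
\end{align*}
where the second factor is $P_{\Delta_\bS}$. These products equal the upper bounds in (ii). Hence $P=P_{\Delta_\bS}$ modulo $t^4$, as claimed.

\textbf{Step 3.} The source and target of $\bar\mu$ have no homology for $d<g$. So by Step 2 its cofibre has homology only for $d>g\ge1$ or $d=g\ge4$. By (a), the fibre of $\mu$ is steeply built from $\B$.

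Suppose that $H_{g',d}(\B)=0$ for $4d-3g'<-4$ whenever $g'<g$. Then the fibre of $\mu$ satisfies this bound in grading $g$. So does the target of $\mu$, and hence so does the source. Since $\B$ is a summand of the source, induction gives $h(\B)\ge-4$. For $g\ge1$ the inequality $4d\ge3g-4$ implies $3d-2g>-3$, so also $h'(\B)\ge-2$.

\textbf{Step 4.} Apply $\X\otimes_\bS-$ to the maps of Proposition \ref{prop:selfmap}. By (a), modulo each relevant prime their cofibres have $h\ge-4-5$ and $h\ge-4$ respectively. Similarly $h'(\X/\sigma\otimes\F_p)\ge-2-2$. The statements over $\Z$ and $\Z[\frac12]$ follow by finite generation.
\end{proof}

\section{Spin mapping class groups}\label{mcg}

\subsection{The $E_2$-algebra and its Hopf algebra}

Let $\R$ be the $E_2$-algebra with $\R(g)=C_*(\Gamma_g;\Z[Q(g)])$ constructed in \cite[Sections 4 and 6]{S}. It has a second grading by the Arf invariant. Let $\sigma=\sigma_\epsilon$ be the class of a point in genus $1$ and Arf invariant $\epsilon$. Then $H_{g,d}(\R/\sigma)=\bigoplus_\delta H^\Gamma_d(g,\delta)$.

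The $E_1$-splitting complex of $\Gamma_g$ has reduced homology only in degree $g-2$ \cite[Theorem 3.4]{E2}. This homology is
\[\St_g=\ker\Big(\Z[\Gamma_g/\Gamma_1^g]\longrightarrow\bigoplus_{i=1}^{g-1}\Z[\Gamma_g/(\Gamma_1^{i-1}\times\Gamma_2\times\Gamma_1^{g-i-1})]\Big).\]
Adding a quadratic refinement does not change the splitting complex \cite[Theorem 4.4]{S}. So $\R\otimes\kk$ is standard for $\kk=\F_p$, and the dual of its stability Hopf algebra is
\[\cA_g=\Hom_{\Gamma_g}(\St_g,\kk^{Q(g)}),\qquad(\gamma\cdot n)(q)=n(q\circ\gamma).\]
Each element of $\St_{g+g'}$ is a sum of terms $\gamma(\alpha\times\beta)$ with $\gamma\in\Gamma_{g+g'}$, $\alpha\in\St_g$ and $\beta\in\St_{g'}$. The product on $\cA$ is dual to deconcatenation: up to a global sign, $ff'$ sends such a sum to $\sum\gamma\cdot(f(\alpha)\otimes f'(\beta))$.

Build $\Sigma_{g,1}$ from a disc with holes $b_1^-,b_1^+,\dots,b_g^-,b_g^+$ in a row, by gluing $b_i^-$ to $b_i^+$ to form a curve $b_i$. The segment from $b_i^-$ to $b_i^+$ closes up to a curve $a_i$. Let $e_i$ be the round curve enclosing $b_i^+$ and $b_{i+1}^-$. We use the same letters for curves and their Dehn twists, and call these the \emph{standard twists}. The $i$th copy of $\Gamma_1$ is generated by $a_i,b_i$. The $i$th copy of $\Gamma_2$ is generated by $b_i,a_i,e_i,a_{i+1},b_{i+1}$. The $e_i$ commute with each other, so
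\[\omega_g=(e_1-1)\cdots(e_{g-1}-1)[1]\]
lies in $\St_g$. The following is proved in the Appendix.

\begin{proposition}\label{prop:low}
\begin{enumerate}[(i)]
\item $\cA$ satisfies the dimension bounds of Theorem \ref{thm:generic}(ii), and $(\St_2)_{\Gamma_2}=0$.
\item There is a $\Gamma_3$-invariant homomorphism $Y\colon\St_3\to\Z$ with $Y(\omega_3)=0$.
\item There are $\alpha,\beta\in\St_3$ with $Y(\alpha)=Y(\beta)=1$, $\alpha\in\Z[H_3][1]$ and $\beta\in\Z[H_1][1]$. Here $H_i\subset\Gamma_3$ is generated by the standard twists other than $a_i$.
\end{enumerate}
\end{proposition}

Let $\chi_\delta$ be the indicator function of Arf invariant $\delta$. Put $x_\delta=\chi_\delta\in\cA_1$ and $y_\delta=Y\chi_\delta\in\cA_3$. The sums $x_0+x_1$ and $y_0+y_1$ are pulled back from the corresponding Hopf algebra for the groups $\Gamma_g$, which vanishes in grading $2$. So $y_0+y_1$ is primitive and $(x_0+x_1)^2=0$. Separating Arf invariants, we see that each $y_\delta$ is primitive and that
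\begin{equation}\label{quadratic}
x_0^2+x_1^2=0,\qquad x_0x_1+x_1x_0=0.
\end{equation}

\begin{lemma}\label{lem:cycles}
Every word of length $g$ in $x_0,x_1$ is non-zero on $\omega_g$. The ideal generated by $y_\delta$ vanishes on all $\omega_g$. Finally, $y_\delta^2\ne0$.
\end{lemma}

\begin{proof}
The twist along a curve $c$ fixes $q$ if $q(c)=1$, and adds the function $c\cdot-$ to $q$ if $q(c)=0$. Also $q(e_i)=q(b_i)+q(b_{i+1})$. So when $q(b_i)=q(b_{i+1})=1$, the twist $e_i$ changes the Arf invariants of the $i$th and $(i+1)$st tori and of no others.

A word $x_{\delta_1}\cdots x_{\delta_g}$ sends $\omega_g$ to $\pm\prod_i(e_i-1)\cdot(\chi_{\delta_1}\otimes\dots\otimes\chi_{\delta_g})$. Evaluate at the $q$ with $q(b_i)=1$ and $q(a_i)=\delta_i$ for all $i$. A non-empty product of distinct $e_i$ changes the Arf invariant of some torus, so the value is $\pm1$.

For any $i,j$ with $i+3+j=g$, the cycle $\omega_g$ is a signed sum of translates of $\omega_i\times\omega_3\times\omega_j$. As $Y(\omega_3)=0$, this proves the second statement.

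In genus $6$ the twist $e_3$ commutes with all standard twists except $a_3$ and $a_4$. So $(e_3-1)(\alpha\times\beta)$ is a sum of translates of $\pm(e_3-1)[1]$, and is killed by the third of the maps defining $\St_6$. The other four kill $\alpha\times\beta$. Hence $(e_3-1)(\alpha\times\beta)\in\St_6$, and $y_\delta^2$ sends it to $\pm(e_3-1)\cdot(\chi_\delta\otimes\chi_\delta)$. This function is $\pm1$ at any $q$ with $q(b_3)=q(b_4)=1$ whose two halves have Arf invariant $\delta$.
\end{proof}

\subsection{The map from the model}

We use the following results of \cite[Theorems 7.1--7.4]{S}. Put $I_\delta=\sigma_\delta\cdot H_1(\Gamma^{1/2}_{1,1}[\delta];\Z)$. Then $H_1(\Gamma^{1/2}_{2,1}[0];\Z)=\Z\{A\}\oplus\Z/2\{B\}$, with
\begin{equation}\label{h1}
\begin{aligned}
I_0&=\langle4A,\,3A+B\rangle,&Q^1(\sigma_0)&=4A+B,\\
I_1&=\langle3A+B\rangle,&Q^1(\sigma_1)&=-36A+B.
\end{aligned}
\end{equation}
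Moreover $\sigma_\delta\cdot I_\delta=H_1(\Gamma^{1/2}_{3,1}[\delta];\Z)$.

It follows that $2Q^1(\sigma)\in I_\epsilon$ and $H^\Gamma_1(3,\epsilon)=0$. It also follows that the image of $\partial\colon H^\Gamma_2(3,\epsilon)\to H_1(\Gamma^{1/2}_{2,1}[0];\Z)$ meets the coset $Q^1(\sigma)+I_\epsilon$.

Suspension is canonically null on products, so it gives a natural map $H_{3,2}(\R/\sigma)\to H_{3,3}(\Ba\R)$. Through this map we evaluate $Y$ on $H_2^\Gamma(3,\epsilon)$. The resulting homomorphism factors through $H_2(\Gamma_3,\Gamma_2;\Z)$.

\begin{lemma}\label{lem:lambda}
There is $\lambda\in H^\Gamma_2(3,\epsilon)$ such that $\partial\lambda\in Q^1(\sigma)+I_\epsilon$ and $Y(\lambda)$ is a power of $2$.
\end{lemma}

\begin{proof}
Let $p$ be odd. By Proposition \ref{prop:low} and Lemma \ref{lem:cycles}, $\cA_2$ is spanned by $x_0^2$ and $x_0x_1$. By \eqref{quadratic}, the decomposables of $\cA_3$ of Arf invariant $\epsilon$ are then the multiples of $x_\epsilon^3$. Evaluating on $\omega_3$ shows that $y_\epsilon$ is not among them. So $y_\epsilon$ is non-zero on some primitive of $\Delta_\R$, that is, on a class in $H_{3,2}(\Cobar\Delta_\R)$.

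By Lemma \ref{lem:kernel}(ii), the obstruction to lifting the image of this class in $\Cobar(\Delta_\R)/\sigma$ to $\R/\sigma\otimes\F_p$ comes from $H_{2,0}(\R/\sigma\otimes\F_p)$, which is zero. We can lift further to $\Z$ because $H^\Gamma_1(3,\epsilon)=0$. So some $\lambda_p\in H^\Gamma_2(3,\epsilon)$ has $Y(\lambda_p)$ prime to $p$.

Let $L=\partial^{-1}(\Z\, Q^1(\sigma)+I_\epsilon)$. By \eqref{h1} its index is $1$ if $\epsilon=0$ and divides $3$ if $\epsilon=1$. So we may assume $\lambda_p\in L$, unless $\epsilon=1$ and $p=3$. In that case push $\lambda_3$ to $H_2(\Gamma_3,\Gamma_2;\Z)$. As $H_1(\Gamma_2;\Z)=\Z/10$, ten times this class lifts to $H_2(\Gamma_3;\Z)$. Transfer the lift to $\Gamma^{1/2}_{3,1}[1]$, which has index $28$. The result lies in $L$ and has $Y$-value $280\,Y(\lambda_3)$, which is prime to $3$.

Thus $Y(L)$ is generated by a power of $2$, say $Y(\lambda')$ with $\lambda'\in L$. If $\partial\lambda'\in Q^1(\sigma)+I_\epsilon$ we are done. Otherwise $\partial\lambda'\in I_\epsilon$. Then take any class with boundary in $Q^1(\sigma)+I_\epsilon$ and add a suitable multiple of $\lambda'$.
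\end{proof}

We obtain an $E_2$-map $\bS\to\R$ sending $\sigma$ and $\lambda$ to the classes of the same name. It sends grading $g$ to Arf invariant $g\epsilon$.

\subsection{Proof of Theorem A}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:generic}. For (i) it suffices to check injectivity on the primitives of gradings $\le3$. These are spanned by $\xi,\xi^2$ if $p=2$ and by $\xi,\zeta$ if $p$ is odd. The class $\xi$ is detected by $x_\epsilon$. For $p=2$, the class $Q^1(\sigma)$ does not lie in $I_0+I_1$ modulo $2$, by \eqref{h1}. So it is not a sum of products, and its suspension $\xi^2$ is non-zero. For $p$ odd, $y_\epsilon(\zeta)=\pm Y(\lambda)\ne0$.

Hypothesis (ii) is Proposition \ref{prop:low}(i). For (iii) take $x=x_{1-\epsilon}$ and $y=y_{1-\epsilon}$. They vanish on $\Delta_\bS$ because they have the wrong Arf invariant, and Lemma \ref{lem:cycles} gives the rest.

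The ranges in Theorem A now follow from the long exact sequences of the cofibres of $\varphi$ and $\psi$.
\end{proof}

\section{Quadratic symplectic groups}\label{symplectic}

Let $\R^{Sp}$ be the $E_2$-algebra with $\R^{Sp}(g)=C_*(Sp_{2g}(\Z);\Z[Q(g)])$. The action on homology gives an $E_2$-map $\R\to\R^{Sp}$. By \cite[Proposition 5.3 and Theorem 4.4]{S}, $\R^{Sp}\otimes\F_p$ is standard. Its Hopf algebra is described as above, by modules $\St_g^{Sp}$.

\subsection{Proof of Theorem B}

\begin{proof}
We claim that $\St_g\to\St_g^{Sp}$ is onto for $g\le3$. This is clear for $g\le2$. For $g=3$, consider the amalgam
\[G=(\Gamma_2\times\Gamma_1)*_{\Gamma_1^3}(\Gamma_1\times\Gamma_2).\]
The kernel of $G\to\Gamma_3$ acts freely on the Bass--Serre tree, with quotient the splitting complex. So its abelianization is $\St_3$. The same holds for the analogous amalgam $G^{Sp}$.

The map $G\to G^{Sp}$ is onto, so it suffices to show that its kernel surjects onto the Torelli group of $\Sigma_{3,1}$. By Johnson \cite{Johnson}, this Torelli group is normally generated by a genus one bounding pair map. Such a map can be chosen in $\Gamma_2$, which proves the claim.

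So modulo $p$ the cofibre of $\Ba\R\to\Ba\R^{Sp}$ has homology only for $d>g\ge1$ or $d=g\ge4$. Lemma \ref{lem:bar} with $s=3/4$ gives $h(\R^{Sp}\otimes_\R\F_p)\ge0$, and hence also $h'\ge0$. By (a), all the conclusions of Theorem \ref{thm:generic} pass from $\R$ to $\R^{Sp}$ by base change.
\end{proof}

\subsection{Finite orthogonal groups}

In this subsection $\kk=\F_2$. Let $\bO$ be the $E_\infty$-algebra with $\bO(g)=C_*(O^+_{2g}(\F_2);\F_2)$. Reduction modulo $2$ maps the Arf invariant zero part of $\R^{Sp}$ to $\bO$. Taking $\epsilon=0$, we get an $E_2$-map $\bS\to\bO$.

\begin{lemma}
The algebra $\bO$ is standard.
\end{lemma}

\begin{proof}
We compare splittings with a building, in the spirit of Charney \cite{Charney}. Work with functors on the groupoid of hyperbolic quadratic spaces over $\F_2$, under Day convolution. Let $\mathbf{U}$ be the constant algebra $\F_2$. Then $\Ba(\mathbf{U})(V)$ is the complex of ordered orthogonal decompositions of $V$ into non-zero hyperbolic subspaces. Its homotopy orbits are $\Ba(\bO)(g)$, where $V$ has genus $g$, that is, dimension $2g$. We show by induction on $g$ that $\Ba(\mathbf{U})(V)$ has no homology below degree $g$.

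For $g>0$ the complex $(\kk\otimes_{\mathbf{U}}\mathbf{U})(V)$ is acyclic. It is spanned by decompositions $V=V_1\perp\dots\perp V_r\perp W$, where $W$ may be zero. For a totally singular subspace $L$ of dimension $j$, let $K_L$ be the subcomplex on which $L\subset W$. We claim that for $j>0$ it has no homology below degree $g-j$.

Put $\bar V=L^\perp/L$. The group $\Hom(\bar V,L)$ acts on $L^\perp$ by isometries, and hence on $K_L$. Its orbits on generators correspond to decompositions $\bar V=\bar V_1\perp\dots\perp\bar V_r\perp\bar W$, and the stabilizers are $\Hom(\bar W,L)$. So the homotopy orbits are $(\kk\otimes_{\mathbf{U}}\mathbf{T})(\bar V)$, for the commutative algebra $\mathbf{T}(W)=C_*(B\Hom(W,L))$. Since $\mathbf{T}$ takes orthogonal sums to tensor products,
\[\Ba(\mathbf{T})(W)\simeq\Ba(\mathbf{U})(W)\otimes\mathbf{T}(W).\]
By induction, in each genus $g'<g$ the cofibre of $\Ba\mathbf{U}\to\Ba\mathbf{T}$ has no homology below degree $g'+1$. The proof of Lemma \ref{lem:bar} applies in this range, with $s=1$. It gives the claim for the homotopy orbits of $K_L$. A finite $2$-group has non-zero coinvariants on every non-zero $\F_2$-representation, so the claim for $K_L$ follows.

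Now form the double complex $\bigoplus K_{L_n}$ over flags $0=L_0<L_1<\dots<L_n$ of totally singular subspaces, with $n\ge0$, placing such a flag in degree $n$. Filter it by $\dim L_n$. The claim and the Solomon--Tits theorem for $L_n$ show that it has no homology below degree $g$.

The same holds for its subcomplex on which $W\ne0$. Indeed, filtering by $\dim W$ gives tensor products of $\Ba(\mathbf{U})(W^\perp)$ with the augmented chains on the building of $W$. These have homology only in degree $g$, by induction and Solomon--Tits. The quotient by this subcomplex is $\Ba(\mathbf{U})(V)$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop:detect}
The $E_2$-map $\bS\to\N_2$ factors through $\bO$.
\end{proposition}

\begin{proof}
We use the isomorphisms $O_2^+(\F_2)\cong\Z/2$, $O_4^+(\F_2)\cong S_3\wr\Z/2$ and $O_6^+(\F_2)\cong S_8$, under which reflections are transpositions. The group $H_2(S_8;\F_2)$ is generated by the image of the subgroup generated by two disjoint transpositions, so $H_2(O_4^+(\F_2);\F_2)$ surjects onto it. On $H_1$ the stabilization map is a surjection $\F_2^2\to\F_2$. Hence $H_{3,1}(\bO/\sigma)=0$ and $H_{3,2}(\bO/\sigma)=\F_2$.

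The Weyl group of $\sE_8$ is a non-split central extension of $O_8^+(\F_2)$ by $\{\pm1\}$. It splits over $O_6^+(\F_2)$: in the usual coordinates the $8\times8$ permutation matrices map isomorphically onto a standard copy of this subgroup. So restriction on $H^2(-;\F_2)$ is not injective, and $H_{4,2}(\bO/\sigma)\ne0$.

Put $\mathbf{o}=\Cobar(\Delta_\bO)$. The groups $H_{2,0}$, $H_{3,0}$ and $H_{3,1}$ of $\bO/\sigma$ vanish. So by Lemma \ref{lem:kernel}(ii) the map $\bO/\sigma\to\mathbf{o}/\sigma$ is surjective on $H_{3,2}$ and injective on $H_{4,2}$.

In grading $2$, $\Delta_\bO$ is $H_1(O_4^+(\F_2);\F_2)$ modulo reflections. This is $\F_2$, generated by the swap $Q^1(\sigma)$ of the two hyperbolic planes. So $\Delta_\bS\to\Delta_\bO$ is bijective in gradings $\le2$ and injective in grading $3$. As $h_0h_1=0$, the group $H_{3,2}(\mathbf{o}/\sigma)$ is an extension of $\F_2\{h_1\}$ by the primitives of $(\Delta_\bO)_3$. It has dimension at most $1$, so there are no such primitives. Then $(\Delta_\bO)_3$ has dimension at most $2$, and the map is bijective in grading $3$ too.

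Thus $\Delta_\bO^*$ agrees with $A(1)$ in gradings $\le3$. In particular $H_{3,1}(\mathbf{o})=0$. As $H_{4,2}(\mathbf{o}/\sigma)\ne0$, we get $H_{4,2}(\mathbf{o})=\Ext^{2,4}_{\Delta_\bO^*}(\F_2,\F_2)\ne0$. So the map of Hopf algebras
\[\F_2\langle Sq^1,Sq^2\rangle/(Sq^1Sq^1)\longrightarrow\Delta_\bO^*,\]
which is bijective in gradings $\le3$, has non-zero kernel in grading $4$. That part of the kernel consists of primitives, and the only non-zero primitive of grading $4$ is $Sq^2Sq^2+Sq^1Sq^2Sq^1$. This is the remaining defining relation of $A(1)$. So $\Delta_\bS\to D_2$ factors through $\Delta_\bO$, and we apply $\Cobar$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
A non-zero class in $H_{g,d}(\N_2/\sigma)$ has $3(d-1)-2g\le-3$. By \eqref{lines} it lifts to $\bS/\sigma\otimes\F_2$, and then to $\bS/\sigma$. So by Proposition \ref{prop:detect}, for either family the integral homology of $\R^0/\sigma_0$ surjects onto $H_{*,*}(\N_2/\sigma)$. With \eqref{six} this proves (i).

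An endomorphism as in (ii) is surjective on $H_{g,d}(\R^0/\sigma_0\otimes\F_2)$ for $3d\le2g$ and $g$ large. So its base change to $\N_2$ is surjective on $H_{*,*}(\N_2/\sigma)$ in large gradings. The extreme values $0$ and $-2$ of $3d-2g$ both occur infinitely often in this homology, so $3n=2m$. The value $-2$ occurs exactly for $g\equiv4,7\pmod{12}$, so $12$ divides $m$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:low} by lifting presentations to extensions, much as in Pitsch's calculation of $H_2(\Gamma_g)$ \cite{Pitsch}. Put $M=\kk^{Q(g)}$ with $\kk=\F_p$. Clearly $\dim\cA_1=2$.

\begin{lemma}\label{lem:twist}
In an extension of $\Gamma_g$ by $M$, let $s,t$ be lifts of twists along curves that meet once, with $sts=tst$. Let $n\in M$, and suppose that $ns$ also satisfies the braid relation with $t$. Then $n(q)=0$ whenever $q(s)=1$, and $s\cdot n=-n$. If $M$ is replaced by a trivial module, then $n=0$.
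\end{lemma}

\begin{proof}
The hypothesis says $n+st\cdot n=t\cdot n$, which settles the trivial case. Fix the values of $q$ on the orthogonal complement of the two curves. Write $n_{ij}$ for $n(q)$ when $(q(s),q(t))=(i,j)$. Evaluating the equation at $(1,1)$, $(0,1)$ and $(0,0)$ gives $n_{11}=0$, $n_{10}=0$ and $n_{00}+n_{01}=n_{10}$.
\end{proof}

\subsection{$g=2$}

An element $f\in\cA_2$ is determined by the crossed homomorphism $\gamma\mapsto f((\gamma-1)[1])$. This vanishes on $\Gamma_1^2$, so it is determined by its value $n$ on $e_1$. In $M\rtimes\Gamma_2$ the element $ne_1$ commutes with $b_1,b_2$ and satisfies the braid relation with $a_1$. So $n$ is fixed by $b_1$ and $b_2$. By Lemma \ref{lem:twist}, it is supported where $q(b_1)=q(b_2)$, and $e_1\cdot n=-n$.

On the four $q$ with $q(b_1)=q(b_2)=1$, the twist $e_1$ acts freely, which leaves two parameters. On those with $q(b_1)=q(b_2)=0$, the group $\langle b_1,b_2\rangle$ acts transitively, so $n$ is a constant killed by $2$. Hence $\dim\cA_2\le3$, and $\dim\cA_2\le2$ for $p$ odd. The same argument for trivial modules gives $(\St_2)_{\Gamma_2}=0$.

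\subsection{$g=3$: the relators}

For a set $\mathsf{X}$ of standard twists whose intersection graph is a Dynkin diagram, let $\nabla(\mathsf{X})$ be the fundamental element of its Artin group. We use
\begin{align*}
\sA_4&=\{a_1,e_1,a_2,b_2\},&\sA_5&=\sA_4\cup\{b_1\},&\sA_4'&=\{a_1,e_1,a_2,e_2\},&\sA_5'&=\sA_4'\cup\{b_1\},\\
\sD_5&=\sA_4\cup\sA_4',&\sD_6&=\sD_5\cup\{b_1\},&\sE_6&=\sD_5\cup\{a_3\},&\sE_7&=\sE_6\cup\{b_1\}.
\end{align*}
By Matsumoto \cite{Mat} (see \cite[Theorem 2.13]{LP}), $\Gamma_3$ is the quotient of the Artin group of $\sE_7$ by the relations
\[\nabla(\sA_5)^2=\nabla(\sA_4)^4\qquad\text{and}\qquad\Lambda:=\nabla(\sE_7)\nabla(\sE_6)^{-2}=1.\]
Put
\[b'=\nabla(\sE_6)\,b_1\,\nabla(\sE_6)^{-1},\qquad z=\nabla(\sD_5)^2\nabla(\sD_6)^{-1}.\]
Conjugation by $\nabla(\sE_6)$ flips the diagram $\sE_6$. So $b'$ satisfies the braid relation with $a_3$ in the Artin group.

In $\Gamma_3$ we have $b'=b_3$. To see this, note that $\nabla(\sE_6)$ exchanges the curves $e_1,e_2$ and preserves $a_2,b_2$. A regular neighbourhood of these four curves has three boundary components. Among them $b_1$ cobounds a pair of pants with $e_1,b_2$, and $b_3$ cobounds one with $e_2,b_2$. So $\nabla(\sE_6)$ takes $b_1$ to $b_3$.

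\begin{lemma}\label{lem:artin}
In the Artin group of $\sE_7$ we have $b'=z\Lambda$. Modulo the relation $\nabla(\sA_5)^2=\nabla(\sA_4)^4$, the element $z$ commutes with every element of $\sD_6$.
\end{lemma}

\begin{proof}
We claim that
\[\nabla(\sE_7)=\nabla(\sD_6)\cdot\big(\nabla(\sD_5)^{-1}\nabla(\sE_6)\big)\cdot b_1\cdot\big(\nabla(\sE_6)\nabla(\sD_5)^{-1}\big).\]
The right side is a positive word of length $30+16+1+16=63$. So it suffices to see that it maps to the longest element $-1$ of the Weyl group. The longest element of $\sE_6$ takes the simple root of $b_1$ to the highest root, whose orthogonal complement is spanned by $\sD_6$. Hence the product of the last three factors maps to the reflection in the highest root. The longest element of $\sD_6$ is $-1$ on the orthogonal complement, and the claim follows. As $\nabla(\sE_7)$ and $\nabla(\sD_6)$ are central in their Artin groups, the claim rearranges to $b'=z\Lambda$.

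Clearly $z$ commutes with $\sD_5$, so it remains to treat $b_1$. Put $P=b_1a_1e_1a_2$ and $\bar P=a_2e_1a_1b_1$. The usual formulas for fundamental elements (see \cite[Proposition 2.9]{LP}) give
\begin{align*}
J&:=Pb_2^2\bar P=\nabla(\sA_4)^{-2}\nabla(\sA_5)^2,\\
J'&:=Pe_2^2\bar P=\nabla(\sA'_4)^{-2}\nabla(\sA'_5)^2,\\
K&:=Pb_2e_2\bar P=\nabla(\sD_6)\nabla(\sD_5)^{-1}.
\end{align*}
We have $J'=KJ^{-1}K$, and $K$ conjugates $\sA_4$ to $\sA_4'$. The imposed relation says $J=\nabla(\sA_4)^2$. So $J'=\nabla(\sA_4')^{-2}K^2$, that is, $K^2=\nabla(\sA_5')^2$. This commutes with $b_1$, and hence so does $z=\nabla(\sD_6)K^{-2}$.
\end{proof}

Recall the amalgam $G=(\Gamma_2\times\Gamma_1)*_{\Gamma_1^3}(\Gamma_1\times\Gamma_2)$, and let $N$ be the kernel of $G\to\Gamma_3$. The isomorphism $N^{ab}\cong\St_3$ is induced by the crossed homomorphism $\kappa\colon G\to\Z[\Gamma_3/\Gamma_1^3]$ which is $\gamma\mapsto(\gamma-1)[1]$ on $\Gamma_2\times\Gamma_1$ and zero on $\Gamma_1\times\Gamma_2$. It sends $\omega=e_2e_1e_2^{-1}e_1^{-1}$ to $\omega_3$.

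The eight standard twists generate $G$. They satisfy all their braid and commutation relations in $G$, except possibly $\omega=1$. They also satisfy the first of Matsumoto's relations. Fix words for $\Lambda$, $b'$ and $z$, and read them in $G$. By Matsumoto's theorem, $N$ is normally generated by
\begin{equation}\label{relators}
\omega,\qquad\Lambda,\qquad b'b_3^{-1}.
\end{equation}
An equivariant map $f$ from $\St_3$ to a $\Gamma_3$-module pushes $G$ out to an extension $E$ of $\Gamma_3$ by that module. The map $f$ is determined by the images of \eqref{relators} in $E$, which we denote by the same symbols.

\subsection{$g=3$: trivial coefficients}

Suppose that the module is trivial. Since $e_2$ commutes with $a_1$, the element $\omega e_1=e_2e_1e_2^{-1}$ satisfies the braid relation with $a_1$. So $\omega=0$ by Lemma \ref{lem:twist}. Then $b'$ and $b_3$ both satisfy the braid relation with $a_3$, so $b'=b_3$ in $E$. Hence $(\St_3)_{\Gamma_3}$ is generated by $\Lambda$.

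This group is infinite, as follows. Meyer's signature cocycle \cite{Meyer} represents a non-zero class in $H^2(\Gamma_3;\mathbb{Q})$ (see also \cite[Section 3]{E2}), and it is additive under boundary sum. On $\Gamma_2$ it is the coboundary of a rational class function $\phi_2$. Let $\phi_1$ be the restriction of $\phi_2$ to either copy of $\Gamma_1$. The trivializations $\phi_2+\phi_1$ and $\phi_1+\phi_2$ on the two factors of $G$ agree on $\Gamma_1^3$. So the class dies in $H^2(G;\mathbb{Q})$, and the five-term sequence gives $\Hom_{\Gamma_3}(\St_3,\mathbb{Q})\neq0$.

We obtain $Y\colon\St_3\to\Z$ with $Y(\Lambda)=1$ and $Y(\omega_3)=0$. Put $\alpha=\kappa(b_3z^{-1})$. Then $Y(\alpha)=1$ by Lemma \ref{lem:artin}. The word $b_3z^{-1}$ does not involve $a_3$, so $\alpha\in\Z[H_3][1]$. A half-turn of the disc with holes reverses the order of the standard twists. It induces an automorphism of $\St_3$ which preserves $Y$ up to sign, and we let $\beta$ be the appropriately signed image of $\alpha$. This proves parts (ii) and (iii) of Proposition \ref{prop:low}.

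\subsection{$g=3$: the dimension of $\cA_3$}

Now let the module be $M$.

\textbf{Step 1: the values of $\omega$ span at most two dimensions.}
The function $\omega$ is fixed by $b_1,b_2,b_3$. Apply Lemma \ref{lem:twist} to $(e_1,a_1)$ as above, and symmetrically to $(e_2,a_3)$. It shows that $e_1$ and $e_2$ negate $\omega$, and that $\omega$ is supported where $q(b_1)=q(b_2)=q(b_3)$. Where this common value is $1$, the group $\langle e_1,e_2\rangle$ has two orbits. Where it is $0$, the group $\langle b_1,b_2,b_3\rangle$ is transitive, so $\omega$ is a constant $c$ with $2c=0$. We show that $c=0$.

Fix $q$ with all $q(b_i)=0$. For commuting $s,t$ in the stabilizer of $q$, let $\langle s,t\rangle\in\kk$ be the value at $q$ of the commutator of lifts to $E$. This is independent of the lifts and additive in each variable. It vanishes if $s,t$ lie in a common conjugate of $\Gamma_1\times\Gamma_2$, because such a subgroup lifts to $G$.

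Consider two pairs of pants $P,P'$ glued along one curve, with connected complement, such that $q$ vanishes on their five boundary curves. The standard example is bounded by $b_1,e_1,b_2$ and by $b_2,e_2,b_3$. Let $s$ be a product of odd powers of the three boundary twists of $P$, and let $t$ be such a product for $P'$. Both fix $q$. We claim that $\langle s,t\rangle=c$.

If $r$ is a boundary twist of $P$, a mapping class takes $(P,P')$ to the standard example and $r$ to $b_1$ or $b_2$. So $r$ and $t$ lie in a conjugate of $\Gamma_1\times\Gamma_2$, and $\langle r^2,t\rangle=0$. By symmetry, $\langle s,t\rangle$ does not depend on any of the odd exponents. Moving to the standard example replaces $q$ by another refinement vanishing on the $b_i$. There the commutator of $e_1b_1b_2$ and $e_2b_2b_3$ is $-\omega$, and the claim follows as $c=-c$.

Now take a lantern relation $l_1l_2l_3=r_0r_1r_2r_3$ in the standard $P\cup P'$. Here the $r_i$ are the boundary twists, and $l_i$ separates $r_0,r_i$ from the other two boundary curves $r_j,r_k$. The refinement $q$ vanishes on all seven curves. Put $s_i=l_ir_j^{-1}r_k^{-1}$. Then $s=s_1s_2s_3=r_0r_1^{-1}r_2^{-1}r_3^{-1}$ commutes with each $s_i$, and $ss_i^{-1}=r_0r_i^{-1}l_i^{-1}$. By the claim,
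\[0=\langle s,s\rangle=\sum_i\langle s_i,s\rangle=\sum_i\langle s_i,ss_i^{-1}\rangle=3c.\]
Hence $c=0$.

\textbf{Step 2: if $\omega=0$, then $\Lambda$ depends only on the Arf invariant.}
Now Lemma \ref{lem:artin} holds in $E$. The function $\Lambda$ is fixed by the twists in $\sE_6$. Let $q_1$ be the refinement equal to $1$ on these six curves. The six twists generate the orthogonal group $O(q_1)\cong W(\sE_6)$. By Witt's theorem this group has three orbits on $Q(3)$: the point $q_1$, the other refinements of Arf invariant $1$, and those of Arf invariant $0$. So $\Lambda$ is a function of the Arf invariant plus $\tau\cdot1_{q_1}$, for some $\tau\in\kk$.

Write $b_3=mz$ with $m\in M$. Both $b_3$ and $z$ commute with $\sD_6$, so $m$ is fixed by $\sD_6$. It is then fixed by $z$, and hence by $b_3$. We have $b'=z\Lambda=nb_3$ with $n=b_3\cdot\Lambda-m$. Lemma \ref{lem:twist} for $(b_3,a_3)$ gives $n+b_3\cdot n=0$, that is,
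\[\Lambda+b_3\cdot\Lambda=2m.\]
So $\tau(1_{q_1}+b_3\cdot1_{q_1})$ is fixed by $b_1$. But $q_1(b_1)=q_1(b_3)=0$, so $b_1$ moves the two-element set $\{q_1,q_1\circ b_3\}$ off itself. Hence $\tau=0$.

\textbf{Step 3: the case $\omega=\Lambda=0$.}
Here $f$ is determined by $n=b'b_3^{-1}=-m$, which is fixed by $\sD_6$ and by $b_3$. By Lemma \ref{lem:twist}, $2n=0$ and $n$ is supported where $q(b_3)=0$. The group $\Gamma_2\times\langle b_3\rangle$ has two orbits on that set. So the possible $n$ span at most two dimensions if $p=2$, and $n=0$ if $p$ is odd.

The three steps give $\dim\cA_3\le6$ for $p=2$ and $\dim\cA_3\le4$ for $p$ odd. This completes the proof of Proposition \ref{prop:low}. \qed

\end{document}
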